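\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of the sharp orthonormal Strichartz estimates]{A short proof of the sharp orthonormal Strichartz estimates in all remaining cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Orthonormal Strichartz estimates, Schur test}
\subjclass[2020]{Primary 35Q41; Secondary 35B45, 47B10.}

\begin{document}

\begin{abstract}
Gong, Hadama, and Toyoshima recently proved four theorems that complete the classification of orthonormal Strichartz estimates for the free Schr\"odinger equation in $\dot H^s$, $0\le s<d/2$. We derive all four from one elementary lemma, which combines the Schur test with a Hilbert--Schmidt bound. No earlier Strichartz estimate, scalar or orthonormal, is used.
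\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $U(t)=e^{it\Delta}$ for the free Schr\"odinger group on $\R^d$. For $p,q\in[1,\infty]$ and $0\le s<d/2$ related by
\begin{equation}\label{eq:exponents}
\frac2p+\frac dq=d-2s,\qquad (p,q)\ne(1,\infty),
\end{equation}
the \emph{Strichartz estimate} bounds the $L^p_tL^q_x$ norm of $|U(t)f|^2$ by a multiple of $\|f\|_{\dot H^s}^2$; see \cite{Str,KT,GLNY}. Its \emph{orthonormal} version is the inequality
\begin{equation}\label{eq:OS}
\bigg\|\sum_j\nu_j|U(t)f_j|^2\bigg\|_{L^p_t(\R;L^q_x(\R^d))}\lesssim\|\nu\|_{\ell^\alpha},
\end{equation}
and the corresponding restricted-type inequality is
\begin{equation}\label{eq:restricted}
\bigg\|\sum_j\nu_j|U(t)f_j|^2\bigg\|_{L^p_t(\R;L^q_x(\R^d))}\lesssim\|\nu\|_{\ell^{\alpha,1}}.
\end{equation}
We say that \eqref{eq:OS} or \eqref{eq:restricted} \emph{holds} if it is true, with one constant, for all orthonormal systems $(f_j)_j$ in $\dot H^s(\R^d)$ and all complex sequences $\nu$ for which the right-hand side is finite. Orthogonality matters only when $\alpha>1$, and the aim is to make $\alpha$ as large as possible.

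This problem goes back to Frank, Lewin, Lieb, and Seiringer \cite{FLLS}. After the works \cite{FS,BHLNS,BLN,BKS,HT,FLL,Gong}, among others, four cases were left. Gong, Hadama, and Toyoshima \cite{GHT} settled them, with a separate argument for each. The purpose of this article is to give a much shorter proof of their four theorems, based on a single lemma.

\subsection{Main results}
As in \cite{GHT}, we mark in the $(1/q,1/p)$-plane the points
\[
O=(0,0),\qquad A=\Big(\frac{d-1}{d+1},\frac d{d+1}\Big),\qquad C=(0,1),\qquad D=\Big(\frac{d-2}d,1\Big),
\]
the last two only for $d\ge2$. The following statements contain \cite[Theorems 1.1--1.4]{GHT}, in the same order.

For $d=1$, Bez, Lee, and Nakamura \cite{BLN} obtained \eqref{eq:OS} at $A$ for $\alpha\le4/3$, while even \eqref{eq:restricted} is false for $\alpha=2$ by \cite{BHLNS}. The first theorem covers the range in between.

\begin{theorem}[At $A$ when $d=1$]\label{thm:A}
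If $d=1$, $s=0$, and $(p,q)=(2,\infty)$, then \eqref{eq:OS} holds for every $1\le\alpha<2$.
\end{theorem}

We actually prove a finer bound: for $N$ functions, the loss at $\alpha=2$ in \eqref{eq:restricted} is at most a multiple of $\sqrt{1+\log N}$ (see Proposition \ref{prop:A}).

The second theorem is due to \cite{GHT} for $d=2$ and to Hadama and Toyoshima \cite{HT} for $d\ge3$. Our proof treats these cases together.

\begin{theorem}[On $(A,D)$ when $d\ge2$]\label{thm:AD}
If $d\ge2$, $s=0$, $1<p<(d+1)/d$, and $2/p+d/q=d$, then \eqref{eq:OS} holds with $\alpha=p$.
\end{theorem}

On the open segments $(O,A)$ and $(O,C)$, the estimate \eqref{eq:OS} is false for $\alpha=p$; see \cite{BHLNS,Gong}. The last two theorems provide the substitute.

\begin{theorem}[On $(O,A)$ when $d\ge2$]\label{thm:OA}
If $d\ge2$, $0<s<d/2$, and
\[
p=\frac{d+1}{d-2s},\qquad q=\frac{dp}{d-1},
\]
then \eqref{eq:restricted} holds with $\alpha=p$.
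\end{theorem}

\begin{theorem}[On $(O,C)$ when $d\ge2$]\label{thm:OC}
If $d\ge2$, $1<p<\infty$, $q=\infty$, and $s=d/2-1/p$, then \eqref{eq:restricted} holds with $\alpha=p$.
\end{theorem}

\subsection{Review of known proofs}
We first recall what the proofs in \cite{GHT} require, and then list the ideas that we borrow.

\subsubsection{At $A$ when $d=1$}
The argument in \cite{GHT} starts from several frequency-localized Schatten estimates of \cite{BLN}. It sums dyadic time pieces by bilinear real interpolation and an almost-orthogonality lemma, and ends with complex interpolation of Lorentz spaces. Here the theorem comes down to the single integral \eqref{eq:log}.

\subsubsection{On $(A,D)$}
For $d=2$, the proof in \cite{GHT} adapts the near-far decomposition of \cite{HT}. The far part is estimated block by block, using weighted trilinear interpolation. The near part needs the scalar Strichartz estimate, a compactness lemma, a second decomposition according to the spectrum, and an absorption argument at an extremal spectral level. In our decomposition the near part is bounded directly by the Schur test.

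\subsubsection{On $(O,A)$ and $(O,C)$}
Both segments are treated in \cite{GHT} by an interpolation inequality for vector-valued Besov spaces. On $(O,A)$ the input is the main theorem of \cite{HT}, namely \eqref{eq:restricted} at $A$. On $(O,C)$ it is the endpoint theorem of Keel and Tao \cite{KT} if $d\ge3$, and a multilinear trace estimate if $d=2$. We use none of these. In particular, the theorem of \cite{HT} is neither assumed nor reproved. An estimate for one level set of the density (Proposition \ref{prop:level}) is much easier, and it turns out to be enough.

\subsubsection{Sources of the present method}
The passage to a weighted $TT^*$ operator comes from Frank and Sabin \cite{FS}. Writing an operator as a bounded operator plus a Hilbert--Schmidt operator is Cwikel's method \cite{Cwikel}; see also \cite{HKRV}, and \cite{Russo,JW} for Schatten bounds that combine the Schur test with the Hilbert--Schmidt norm. Near-far decompositions with a time scale depending on the potential were introduced for this problem in \cite{HT}. Letting that scale depend only on a spatial norm of the potential is an idea of \cite[Section 4]{GHT}. What we add is the threshold \eqref{eq:h}, which satisfies the Schur test for \emph{every} time scale, and its three applications.

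The frequency splitting in Section \ref{sec:OA} is Rumin's method \cite{Rumin}; see also \cite{CX,Frank}. In Section \ref{sec:OC} we follow \cite{GHT} in interpolating with Bessel's inequality at a fixed time, but we do so by Hedberg's splitting of the Riesz potential \cite{Hedberg}. The standard reduction in Lemma \ref{lem:coefficients} and the interpolation at the end of Section \ref{sec:AD} also appear in \cite{GHT}.

\subsection{Organization of this article}
Section \ref{sec:prelim} contains the notation and the key lemma. Sections \ref{sec:A}--\ref{sec:OC} prove the four theorems in turn, and each begins with the idea of its proof. Apart from textbook facts, we quote only the Kato--Seiler--Simon inequality \eqref{eq:KSS} and the Lions--Peetre formula \eqref{eq:LP}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
Implicit constants depend only on $d$ and the exponents. The Fourier transform is unitary, and $\|f\|_{\dot H^s}=\||\nabla|^sf\|_{L^2}$. If $(\nu_n^*)_{n\ge1}$ is the decreasing rearrangement of $(|\nu_j|)_j$, then $\|\nu\|_{\ell^{\alpha,1}}=\sum_n n^{1/\alpha-1}\nu_n^*$.

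The Schatten norm $\|\cdot\|_{\FS^r}$ is the $\ell^r$ norm of the singular values, and $\|\cdot\|_{\FS^\infty}$ is the operator norm. For functions $W_1,W_2$ on $\R^d$ and $t\ne0$,
\begin{equation}\label{eq:KSS}
\|W_1U(t)W_2\|_{\FS^r}\le|t|^{-d/r}\|W_1\|_{L^r}\|W_2\|_{L^r},\qquad 2\le r\le\infty.
\end{equation}
This is a form of the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Simon}. It holds for $r=\infty$ by unitarity, for $r=2$ because the kernel of $U(t)$ has modulus $(4\pi|t|)^{-d/2}$, and in between by complex interpolation.

A finite family $(g_j)_j$ in $L^2(\R^d)$ is a \emph{Bessel family} if $\sum_j|g_j\rangle\langle g_j|\le1$. Its \emph{density} and \emph{mass} are
\[
\rho(t,x)=\sum_j|U(t)g_j(x)|^2,\qquad N=\sum_j\|g_j\|_{L^2}^2.
\]
An orthonormal family with $N$ members is a Bessel family of mass $N$. The image of a Bessel family under a contraction is again a Bessel family.

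\subsection{Reduction to equal coefficients}

\begin{lemma}\label{lem:coefficients}
Let $1<\alpha<\infty$. Suppose that $\|\sum_{j=1}^N|U(t)f_j|^2\|_{L^p_tL^q_x}\lesssim N^{1/\alpha}$ for all $N$ and all orthonormal $f_1,\dots,f_N\in\dot H^s$. Then \eqref{eq:restricted} holds.
\end{lemma}

\begin{proof}
After taking absolute values and relabelling, we may assume that $\nu_j=\nu_j^*$. Substitute $\nu_j=\sum_{n\ge j}(\nu_n-\nu_{n+1})$. By the triangle inequality, the left-hand side of \eqref{eq:restricted} is at most a constant times
\[
\sum_n(\nu_n-\nu_{n+1})n^{1/\alpha}=\sum_n\nu_n\big(n^{1/\alpha}-(n-1)^{1/\alpha}\big)\le\sum_n\nu_nn^{1/\alpha-1}.\qedhere
\]
\end{proof}

\subsection{Near-far decomposition}
By a \emph{potential} we mean a bounded measurable function $V\ge0$ on $\R\times\R^d$ with bounded support. Given a potential, put
\[
T=\{t:\|V(t)\|_{L^1_x}>0\},\qquad K(t,\tau)=V(t)^{1/2}\,U(t-\tau)\,V(\tau)^{1/2}.
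\]
Fix $\ep>0$ and any measurable function $\ell:T\to(0,\infty)$, called the \emph{time scale}. For distinct $t,\tau\in T$, define
\begin{equation}\label{eq:h}
a=\frac{|t-\tau|}{\ell(t)},\qquad b=\frac{|t-\tau|}{\ell(\tau)},\qquad
h(t,\tau)=\frac{\min(a,a^{-1},b,b^{-1})^{\ep}}{|t-\tau|}.
\end{equation}
By \eqref{eq:KSS}, the operator $K(t,\tau)$ on $L^2_x$ is Hilbert--Schmidt. With $\sigma_1,\sigma_2,\dots$ denoting its singular values, let
\[
\Phi(t,\tau)=\sum_{n:\ \sigma_n>h(t,\tau)}\sigma_n^2.
\]
Since $K(\tau,t)=K(t,\tau)^*$, both $h$ and $\Phi$ are symmetric in $(t,\tau)$. Directly from the definition, at each $(t,\tau)$,
\begin{equation}\label{eq:Phi}
\Phi=0\quad\text{if }\|K\|_{\FS^\infty}\le h,\qquad\qquad
\Phi\le h^{2-r}\|K\|_{\FS^r}^r\quad\text{for }2\le r<\infty.
\end{equation}

\begin{lemma}[Key lemma]\label{lem:key}
For all $V,\ell,\ep$ as above and every Bessel family with density $\rho$ and mass $N$,
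\[
\iint_{\R\times\R^d}V\rho\,dx\,dt\le\frac4\ep N+\bigg(N\iint_{T\times T}\Phi\,dt\,d\tau\bigg)^{1/2}.
\]
\end{lemma}

\begin{proof}
The formula $(Xg)(t)=V(t)^{1/2}U(t)g$ defines a bounded operator $X:L^2_x\to L^2(T;L^2_x)$, and $XX^*$ has the operator-valued kernel $K(t,\tau)$. Write $XX^*=\mathscr N+\mathscr F$, where the near part $\mathscr N$ and the far part $\mathscr F$ have the kernels
\[
K\one_{[0,h]}(|K|)\qquad\text{and}\qquad K\one_{(h,\infty)}(|K|),
\]
respectively. The functional calculus is applied at each $(t,\tau)$ separately; it preserves measurability.

The kernel of $\mathscr N$ has operator norm at most $h(t,\tau)$, and for every $t\in T$,
\[
\int_Th(t,\tau)\,d\tau\le2\int_0^\infty\min(a,a^{-1})^\ep\,\frac{da}a=\frac4\ep.
\]
As $h$ is symmetric, the Schur test gives $\|\mathscr N\|_{\FS^\infty}\le4/\ep$. The kernel of $\mathscr F$ has Hilbert--Schmidt norm $\Phi(t,\tau)^{1/2}$, so $\|\mathscr F\|_{\FS^2}^2=\iint\Phi$.

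Let $X=J|X|$ be the polar decomposition, so that $X^*X=J^*XX^*J$. The finite-rank operator $\Gamma=\sum_j|Jg_j\rangle\langle Jg_j|$ satisfies $0\le\Gamma\le1$, and hence $\|\Gamma\|_{\FS^2}^2\le\Tr\Gamma\le N$. Therefore
\[
\iint V\rho=\sum_j\|Xg_j\|^2=\Tr(\Gamma XX^*)\le N\|\mathscr N\|_{\FS^\infty}+N^{1/2}\|\mathscr F\|_{\FS^2}.\qedhere
\]
\end{proof}

\subsection{Duality on the line \texorpdfstring{$s=0$}{s=0}}\label{subsec:duality}
Sections \ref{sec:A} and \ref{sec:AD} share the following setup. Let $1<p<\infty$ and $2/p+d/q=d$, so that
\[
r:=2q'=dp\ge2.
\]
Let $\rho$ be the density of $N\ge1$ orthonormal functions in $L^2$. For a potential $V$, put $v(t)=\|V(t)\|_{L^{q'}_x}$. By the converse of H\"older's inequality and monotone convergence,
\begin{equation}\label{eq:duality}
\|\rho\|_{L^p_tL^q_x}=N^{-1/p'}\sup\bigg\{\iint V\rho:\ V\text{ is a potential with }\int v^{p'}dt=N\bigg\}.
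\end{equation}
For such a $V$, we take $\ell=v^{-p'}$ and $0<\ep\le1/(2p')$. Then \eqref{eq:KSS} reads
\begin{equation}\label{eq:K}
\|K(t,\tau)\|_{\FS^r}\le\frac{\sqrt{v(t)v(\tau)}}{|t-\tau|^{1/p}}=\frac{(ab)^{1/(2p')}}{|t-\tau|}.
\end{equation}
If $a,b\le1$, the right-hand side is at most $h$, and so $\Phi=0$. By symmetry,
\begin{equation}\label{eq:symmetry}
\iint\Phi\le2\int_T\int_{S_t}\Phi\,d\tau\,dt,\qquad S_t:=\{\tau\in T:\ a>1,\ b\le a\}.
\end{equation}
The two conditions defining $S_t$ say that $|t-\tau|>\ell(t)$ and $v(\tau)\le v(t)$.

\section{At \texorpdfstring{$A$ when $d=1$}{A when d=1}}\label{sec:A}

\subsection{Idea of the proof}
In one dimension, $\|K(t,\tau)\|_{\FS^2}^2$ behaves like $|t-\tau|^{-1}$, which just fails to be integrable. The key lemma removes the times with $|t-\tau|\le\ell(t)$, and the Cauchy--Schwarz inequality handles those with $|t-\tau|>N\ell(t)$. The times in between cost $\log N$.

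\subsection{Proof of Theorem \ref{thm:A}}

\begin{proposition}\label{prop:A}
The density of $N$ orthonormal functions in $L^2(\R)$ satisfies
\[
\|\rho\|_{L^2_tL^\infty_x}\lesssim\sqrt{N(1+\log N)}.
\]
\end{proposition}

\begin{proof}
Use Section \ref{subsec:duality} with $p=r=2$ and $\ep=1/4$, so that $\|v\|_{L^2}^2=N$ and $\ell=v^{-2}$. By \eqref{eq:Phi} and \eqref{eq:K}, we have $\Phi\le v(t)v(\tau)/|t-\tau|$. Hence
\begin{equation}\label{eq:log}
\begin{aligned}
\int_{S_t}\Phi\,d\tau
&\le v(t)^2\int_{\ell(t)<|u|\le N\ell(t)}\frac{du}{|u|}
+v(t)\|v\|_{L^2}\bigg(\int_{|u|>N\ell(t)}\frac{du}{u^2}\bigg)^{1/2}\\
&=\big(2\log N+\sqrt2\,\big)v(t)^2.
\end{aligned}
\end{equation}
By \eqref{eq:symmetry}, $\iint\Phi\lesssim N(1+\log N)$. Lemma \ref{lem:key} gives $\iint V\rho\lesssim N\sqrt{1+\log N}$, and \eqref{eq:duality} finishes the proof.
\end{proof}

Given $1\le\alpha<2$, choose $\beta\in(\alpha,2)$. Since $\sqrt{N(1+\log N)}\lesssim N^{1/\beta}$, Lemma \ref{lem:coefficients} gives \eqref{eq:restricted} with $\ell^{\beta,1}$ on the right-hand side. By H\"older's inequality, $\|\nu\|_{\ell^{\beta,1}}\lesssim\|\nu\|_{\ell^\alpha}$. This proves Theorem \ref{thm:A}.\qed

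\section{On \texorpdfstring{$(A,D)$ when $d\ge2$}{(A,D) when d>=2}}\label{sec:AD}

\subsection{Idea of the proof}
The argument is the same as in Section \ref{sec:A}, except that now $r<p'$. This strict inequality makes the integral over $S_t$ converge, so no logarithm appears. Since the segment is open, real interpolation then improves $\ell^{p,1}$ to $\ell^p$.

\subsection{Proof of Theorem \ref{thm:AD}}

\begin{proposition}\label{prop:AD}
Let $d,p,q$ be as in Theorem \ref{thm:AD}. The density of $N$ orthonormal functions in $L^2(\R^d)$ satisfies $\|\rho\|_{L^p_tL^q_x}\lesssim N^{1/p}$.
\end{proposition}

\begin{proof}
Use Section \ref{subsec:duality} again. Since $2<r=dp<d+1<p'$, we can choose $0<\ep\le1/(2p')$ so small that
\[
\delta:=\frac r{p'}+\ep(r-2)<1.
\]
For $\tau\in S_t$, we have $\min(a,a^{-1},b,b^{-1})\ge b/a^2$. Thus \eqref{eq:Phi} and \eqref{eq:K} give
\[
|t-\tau|^2\,\Phi\le\Big(\frac{a^2}b\Big)^{\ep(r-2)}(ab)^{r/(2p')}\le a^\delta.
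\]
The last step uses $b\le a$ and the fact that the total exponent of $b$ is positive. It follows that
\[
\int_{S_t}\Phi\,d\tau\le\frac2{\ell(t)}\int_1^\infty a^{\delta-2}\,da=\frac2{1-\delta}\,v(t)^{p'}.
\]
By \eqref{eq:symmetry}, $\iint\Phi\lesssim N$. Lemma \ref{lem:key} gives $\iint V\rho\lesssim N$, and \eqref{eq:duality} finishes the proof.
\end{proof}

We now use the formula of Lions and Peetre \cite{LP}. For a compatible couple of Banach spaces $(Y_0,Y_1)$, $1\le p_0,p_1<\infty$, and $0<\theta<1$, it states that
\begin{equation}\label{eq:LP}
\big(L^{p_0}(Y_0),L^{p_1}(Y_1)\big)_{\theta,p}=L^p\big((Y_0,Y_1)_{\theta,p}\big),\qquad\text{where }\ \frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}.
\end{equation}
Write $(1/q,1/p)$ as the midpoint of two distinct points $(1/q_i,1/p_i)$ of $(A,D)$, and fix an orthonormal system $(f_j)_j$ in $L^2$. By Proposition \ref{prop:AD} and Lemma \ref{lem:coefficients}, the linear map $\nu\mapsto\sum_j\nu_j|U(t)f_j|^2$ is bounded from $\ell^{p_i,1}$ to $L^{p_i}_tL^{q_i}_x$ for $i=0,1$, uniformly in the system. By \eqref{eq:LP} and the real interpolation of Lorentz spaces \cite[Theorem 5.3.1]{BL}, it is therefore bounded from
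\[
(\ell^{p_0,1},\ell^{p_1,1})_{1/2,p}=\ell^p\qquad\text{to}\qquad
L^p_t\big((L^{q_0}_x,L^{q_1}_x)_{1/2,p}\big)=L^p_tL^{q,p}_x.
\]
Since $p<q$, the Lorentz space $L^{q,p}$ embeds in $L^q$. This proves Theorem \ref{thm:AD}.\qed

\section{On \texorpdfstring{$(O,A)$ when $d\ge2$}{(O,A) when d>=2}}\label{sec:OA}

\subsection{Idea of the proof}
We apply the key lemma to one level set $\{\rho>1\}$, taking as time scale the $d$-th root of the volume of its slice at time $t$. The resulting bound has the scaling of the point $A$ and is linear in the mass. When $s>0$, low frequencies alone cannot make the density large. Each level is therefore charged only for the mass above a corresponding frequency, and these charges are summable.

\subsection{A level set estimate}

\begin{proposition}\label{prop:level}
Let $d\ge2$. For every Bessel family with density $\rho$ and mass $N$, and every $\kappa>0$,
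\[
\kappa^{d+1}\int_\R\big|\{x:\rho(t,x)>\kappa^d\}\big|^{\frac{d-1}d}\,dt\lesssim N.
\]
\end{proposition}

\begin{proof}
The unitary dilation $g_j\mapsto\kappa^{-d/2}g_j(\cdot/\kappa)$ changes $\rho(t,x)$ into $\kappa^{-d}\rho(t/\kappa^2,x/\kappa)$, so we may assume that $\kappa=1$. For $R>1$, set
\[
E_t=\{x:|x|<R,\ \rho(t,x)>1\},\qquad T=\{t:|t|<R,\ |E_t|>1/R\}.
\]
For $t\in T$, let $\ell(t)=|E_t|^{1/d}$ and $V(t)=\ell(t)^{-1}\one_{E_t}$. For $t\notin T$, let $V(t)=0$. Then $V$ is a potential, and
\[
M:=\int_T\ell(t)^{d-1}dt=\iint V\le\iint V\rho<\infty.
\]
By monotone convergence, it is enough to show that $M\lesssim N$ uniformly in $R$.

Take $\ep=1/4$. The cases $r=\infty$ and $r=2$ of \eqref{eq:KSS} give
\[
\|K\|_{\FS^\infty}\le\frac1{\sqrt{\ell(t)\ell(\tau)}}=\frac{\sqrt{ab}}{|t-\tau|},\qquad
\|K\|_{\FS^2}^2\le\frac{(\ell(t)\ell(\tau))^{d-1}}{|t-\tau|^d}=\frac{\ell(t)^{d-1}\,b^{1-d}}{|t-\tau|}.
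\]
By symmetry, we need only consider the region $a\le b$. If in addition $b\le a^{-1/2}$, then $a\le1$ and $\min(a,a^{-1},b,b^{-1})=a$. In that case $\|K\|_{\FS^\infty}\le a^{1/4}/|t-\tau|=h$, so $\Phi=0$. In the rest of the region we have $b\ge\max(a,a^{-1/2})$, and we use $\Phi\le\|K\|_{\FS^2}^2$. Since $d\ge2$, we obtain
\[
\iint\Phi\le4\int_T\ell(t)^{d-1}dt\int_0^\infty\max(a,a^{-1/2})^{1-d}\,\frac{da}a=\frac{12}{d-1}M.
\]
Lemma \ref{lem:key} now gives $M\le16N+\sqrt{12NM}\le22N+M/2$, and hence $M\le44N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:OA}}
Let $f_1,\dots,f_N$ be orthonormal in $\dot H^s$, and put $\varrho=\sum_j|U(t)f_j|^2$. The functions $g_j=|\nabla|^sf_j$ are orthonormal in $L^2$. For $\kappa>0$, write
\[
f_j=\one_{\{|\nabla|\le\kappa\}}|\nabla|^{-s}g_j+\kappa^{-s}g_j^\kappa,\qquad
g_j^\kappa:=\one_{\{|\nabla|>\kappa\}}\,\kappa^s|\nabla|^{-s}g_j.
\]
The multiplier defining $g_j^\kappa$ is bounded by $1$, so $(g_j^\kappa)_j$ is a Bessel family. Denote its density by $\rho_\kappa$ and its mass by $N_\kappa$. Since $s>0$,
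\begin{equation}\label{eq:mass}
\int_0^\infty N_\kappa\,\frac{d\kappa}\kappa
=\sum_j\int_{\R^d}|\widehat{g_j}(\xi)|^2\int_0^{|\xi|}\Big(\frac\kappa{|\xi|}\Big)^{2s}\frac{d\kappa}\kappa\,d\xi=\frac N{2s}.
\end{equation}
Since $s<d/2$, Bessel's inequality for $(\widehat{g_j})_j$ gives
\[
\sum_j\big|U(t)\one_{\{|\nabla|\le\kappa\}}|\nabla|^{-s}g_j(x)\big|^2
\le\frac1{(2\pi)^d}\int_{|\xi|\le\kappa}\frac{d\xi}{|\xi|^{2s}}=c^2\kappa^{d-2s},
\]
where $c=c(d,s)>0$. The triangle inequality in $\ell^2$ yields $\varrho^{1/2}\le c\kappa^{d/2-s}+\kappa^{-s}\rho_\kappa^{1/2}$. Hence, up to a null set,
\begin{equation}\label{eq:inclusion}
\{x:\varrho(t,x)>(c+1)^2\kappa^{d-2s}\}\subset\{x:\rho_\kappa(t,x)>\kappa^d\}.
\end{equation}

Apply Minkowski's inequality in $L^{q/p}_x$ to the identity $\varrho^p=p\int_0^\infty\lambda^{p-1}\one_{\{\varrho>\lambda\}}\,d\lambda$. As $p/q=(d-1)/d$, this gives
\[
\|\varrho(t)\|_{L^q_x}^p\le p\int_0^\infty\lambda^p\,\big|\{x:\varrho(t,x)>\lambda\}\big|^{\frac{d-1}d}\,\frac{d\lambda}\lambda.
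\]
Integrate in $t$, substitute $\lambda=(c+1)^2\kappa^{d-2s}$, and recall that $p(d-2s)=d+1$. By \eqref{eq:inclusion}, Proposition \ref{prop:level}, and \eqref{eq:mass},
\[
\|\varrho\|_{L^p_tL^q_x}^p
\lesssim\int_0^\infty\kappa^{d+1}\int_\R\big|\{x:\rho_\kappa(t,x)>\kappa^d\}\big|^{\frac{d-1}d}dt\,\frac{d\kappa}\kappa
\lesssim\int_0^\infty N_\kappa\,\frac{d\kappa}\kappa\lesssim N.
\]
Theorem \ref{thm:OA} follows from Lemma \ref{lem:coefficients}.\qed

\section{On \texorpdfstring{$(O,C)$ when $d\ge2$}{(O,C) when d>=2}}\label{sec:OC}

\subsection{Idea of the proof}
Proposition \ref{prop:AD} is available for time exponents arbitrarily close to $1$ in every dimension $d\ge2$. An inequality at fixed time carries it to all of $(O,C)$. We therefore need no estimate at $p=1$ and no separate argument for $d=2$.

\subsection{Proof of Theorem \ref{thm:OC}}
Choose $1<p_0<\min(p,(d+1)/d)$, and define $q_0$ by $2/p_0+d/q_0=d$. Then $0<s<d/2$ and
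\begin{equation}\label{eq:OC exponents}
s-\frac d{2q_0}=\frac1{p_0}-\frac1p>0,\qquad s-\frac d2=-\frac1p<0.
\end{equation}
Let $f_1,\dots,f_N$ be orthonormal in $\dot H^s$, and put $\varrho=\sum_j|U(t)f_j|^2$. Let $\rho$ be the density of the orthonormal functions $g_j=|\nabla|^sf_j\in L^2$. By the formula for the Riesz potential \cite[Chapter V, Section 1]{Stein}, for almost every $x$,
\[
U(t)f_j(x)=c_{d,s}\int_{\R^d}|y|^{s-d}\,(U(t)g_j)(x-y)\,dy.
\]
Split this integral at $|y|=R$ and take the $\ell^2$ norm in $j$. On $|y|<R$, use Minkowski's inequality and then H\"older's inequality. On $|y|\ge R$, use Bessel's inequality for the orthonormal family $(U(t)g_j)_j$. In view of \eqref{eq:OC exponents},
\begin{align*}
\varrho(t,x)^{1/2}
&\lesssim\int_{|y|<R}|y|^{s-d}\rho(t,x-y)^{1/2}\,dy+\bigg(\int_{|y|\ge R}|y|^{2s-2d}\,dy\bigg)^{1/2}\\
&\lesssim R^{1/p_0-1/p}\|\rho(t)\|_{L^{q_0}_x}^{1/2}+R^{-1/p}.
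\end{align*}
The norm $\|\rho(t)\|_{L^{q_0}_x}$ is positive, and it is finite for almost every $t$ by Proposition \ref{prop:AD}. The choice $R=\|\rho(t)\|_{L^{q_0}_x}^{-p_0/2}$ gives
\[
\|\varrho(t)\|_{L^\infty_x}^p\lesssim\|\rho(t)\|_{L^{q_0}_x}^{p_0}.
\]
Integrating in $t$ and applying Proposition \ref{prop:AD}, we get $\|\varrho\|_{L^p_tL^\infty_x}^p\lesssim N$. Theorem \ref{thm:OC} follows from Lemma \ref{lem:coefficients}.\qed

\end{document}
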